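# Error-Controlled Heisenberg Operator Solution for Spin Squeezing Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Heisenberg equations for one-axis twisting in a constant transverse field, $H=2\kappa\hat J_z^2+\Omega\hat J_x$, with remainder estimates that are uniform in the particle number $N$ and in the field. This yields two closed formulas for the squeezing parameter $\xi^2$. The first has a small relative error for every $\Omega\ge0$ until dephasing sets in, including the regime of strongest squeezing, where the frozen spin approximation and its periodic corrections fail. The second describes the subsequent collapse and the revivals for $\Omega\gg\kappa$. With both we prove that, within a long time window, the best squeezing for large $N$ is $\xi^2\simeq\frac12[9\pi/(16N)]^{2/3}$ and is reached at $\Omega\simeq(3\pi^2N/32)^{1/3}\kappa$.

## I. Introduction

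Squeezing a collective spin lowers the projection noise of atomic interferometers and certifies entanglement among the atoms [1–3]. Kitagawa and Ueda [4] showed that one-axis twisting of $N$ particles reduces the variance at best by the factor $\xi^2\simeq\frac12(3/N)^{2/3}$. Law et al. [5] then found that a constant transverse field makes the squeezing both deeper and longer lived. With the field, however, the elementary solution of Ref. [4] is lost.

The standard analytical tool is the frozen spin approximation [5], whose variances also follow from Gaussian wave packet theories [6,7]. Bhattacherjee, Sharma, and Pelster [8] improved on it by treating the Heisenberg equations perturbatively. Their result comes without an error estimate and is still periodic in time. Finite-size corrections are known for the excitation frequencies [9,10], as are collapses and revivals of the mean population imbalance [11,12]. For the optimal field, Jin and Kim [13] conjectured $\Omega/\kappa\sim N^{1/3}$ from numerical data, and Jin and Law [14] obtained the fit $\Omega/\kappa=1.078\,N^{0.327}$. We are not aware of a derivation of this optimum, or of a formula for $\xi^2(t)$ that becomes exact in its vicinity.

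Here we supply both. In Section II we take up the operator approach of Ref. [8] and construct two solutions with controlled remainders. Section III converts them into the formulas (27) and (31) for the squeezing dynamics. In Section IV we prove the optimum (40) and compare with earlier results. The appendices contain two auxiliary proofs.

## II. Model and Perturbative Solution

We consider a spin $J=N/2$ with the Hamiltonian ($\hbar=1$)

$$H=2\kappa\hat J_z^2+\Omega\hat J_x,\qquad \kappa>0,\quad\Omega\ge0, \tag{1}$$

and the initial state $\psi_0=|J,m_x=-J\rangle$, as in Refs. [5,8]. Throughout, $O(x)$ denotes a number or vector of norm at most $Cx$, where $C$ is independent of $N$, $\kappa$, $\Omega$, and the time. The symbols $\lesssim$ and $\gtrsim$ are used in the same sense.

### A. Heisenberg Initial Value Problem

The operators $z=\hat J_z/\sqrt J$, $y=\hat J_y/\sqrt J$, and $n=J+\hat J_x\ge0$ obey

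$$[z,y]=i(1-n/J),\qquad[n,z]=-iy,\qquad[n,y]=iz, \tag{2}$$

$$y^2+z^2=2n+1-n^2/J. \tag{3}$$

Initially we have $n\psi_0=0$ and $y\psi_0=iz\psi_0$. We abbreviate

$$g=2\kappa N,\quad\Gamma=\Omega+g,\quad\omega=\sqrt{\Omega\Gamma},\quad\rho=\sqrt{\frac\Gamma\Omega},\quad\sigma=1-\frac1{\rho^2},\quad\lambda=\frac\kappa\Omega, \tag{4}$$

so that $\lambda\omega=\kappa\rho$ and $\sigma\rho^2=2N\lambda$. The case $\Omega=0$ is understood as the limit $\rho\to\infty$. The Heisenberg equations read

$$\dot z=\Omega y,\qquad\dot y=-\Gamma z+2\kappa\{z,n\}, \tag{5}$$

and they conserve the scaled energy

$$\ell=\frac{H+\Omega J}{\Gamma}=\frac\sigma2z^2+\frac n{\rho^2}. \tag{6}$$

For $\Omega>0$ this gives the known exact relation [15]

$$\langle\hat J_x\rangle+J=\langle n\rangle=\lambda J\left(1-2\langle z^2\rangle\right). \tag{7}$$

Note that the prefactor $\kappa/\Omega$ in Eqs. (5) and (6) of Ref. [8] should accordingly read $2\kappa/\Omega$.

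Conservation of the parity $e^{i\pi n}$ implies $\langle y\rangle=\langle z\rangle=0$. The Kitagawa–Ueda parameter $\xi^2=2\min_\theta\langle(z\cos\theta+y\sin\theta)^2\rangle$ is therefore the smaller eigenvalue of

$$\Sigma=\begin{pmatrix}2\langle z^2\rangle&\langle\{z,y\}\rangle\\ \langle\{z,y\}\rangle&2\langle y^2\rangle\end{pmatrix}. \tag{8}$$

### B. Frozen Spin Approximation

With $c=\cos\omega t$ and $s=\sin(\omega t)/\omega$ we introduce $Q=cz-\Omega sy$ and $P=\Gamma sz+cy$, that is

$$z=cQ+\Omega sP,\qquad y=-\Gamma sQ+cP. \tag{9}$$

Then Eq. (5) is equivalent to

$$\dot Q=-2\kappa\Omega s\,\{z,n\},\qquad\dot P=2\kappa c\,\{z,n\}, \tag{10}$$

with $Q(0)=z(0)\equiv z_0$ and $P(0)=y(0)\equiv y_0$. The frozen spin approximation keeps $Q$ and $P$ constant. It predicts $\xi^2=\rho^{-2}$ whenever $\omega t$ is an odd multiple of $\pi/2$.

### C. Control of Remainders

The operator norms of $z$, $y$, and $n$ grow with $N$, so we estimate remainders by their action on $\psi_0$. Fix a time $t\ge0$, let $R=\min(\rho,1+gt)$ or $R=\rho$, and suppose $R^2\le4N$. We write $\mathcal P$ for any polynomial of bounded degree and with bounded coefficients in the equal-time operators $z(t')$, $y(t')/R$, and $n(t')/R^2$, where $0\le t'\le t$. Appendix A proves for the exact dynamics that

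$$\mathcal P\psi_0=O(1). \tag{11}$$

### D. Solution I: Before Dephasing

Here we allow any $\Omega\ge0$ and assume

$$\varepsilon\equiv\kappa tR\le1,\qquad R=\min(\rho,1+gt). \tag{12}$$

From $R-1\le gt$ we obtain

$$R^2\le R+2N\varepsilon,\qquad\text{hence}\qquad R^2\le4N. \tag{13}$$

Up to time $t$ we also have $\Omega|s|\le1/R$ and $\Gamma|s|\le\min(\rho,\Gamma t)\le2R$. The last inequality holds because either $\Gamma\le2g$ or $\rho\le\sqrt2$.

Consequently $Q$ and $P/R$ are of type $\mathcal P$, and by Eq. (10) their derivatives are of type $\kappa R\,\mathcal P$. For any product $W$ of at most three factors $Q$ and $P/R$, the product rule and Eq. (11) yield

$$W(t')\psi_0=W(0)\psi_0+O(\varepsilon). \tag{14}$$

Moreover, $W(0)\psi_0=O(1/R)$ if $W$ contains a factor $P/R$.

Next, Eq. (3) gives $\{z,n\}=\frac12\{z,y^2\}+z^3-z+\{z,n^2\}/N$. By Eq. (9), the first term equals $\Gamma^2s^2c\,Q^3$ plus products $W$ that contain $P/R$ and have coefficients $O(R^2)$. The other terms contribute $O(1+R^4/N)$ on $\psi_0$, and Eq. (13) implies $R^4/N\le4R+2R^2\varepsilon$. Thus, at every time $t'\le t$,

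$$\{z,n\}\psi_0=\Gamma^2s^2c\,z_0^3\psi_0+O(R+R^2\varepsilon). \tag{15}$$

Integrating Eq. (10) for $P$ therefore produces a remainder $O(\varepsilon(1+\varepsilon R))$ and a term $\eta z_0^3\psi_0$, where

$$\eta=2\kappa\Gamma^2\int_0^ts^2c^2\,dt'=\frac{\kappa\rho^2}{4}\left(t-\frac{\sin4\omega t}{4\omega}\right). \tag{16}$$

Since $u-\sin u\gtrsim u\min(1,u^2)$ for $u\ge0$, we have $\eta\gtrsim\kappa t\min(\rho,\Gamma t)^2$. Together with $R\le1+\min(\rho,\Gamma t)$, $\kappa t\le1$, and $\Gamma|s|\le2R$, this shows

$$\varepsilon R\lesssim1+\eta,\qquad\eta\le8\varepsilon R. \tag{17}$$

We arrive at

$$Q(t)\psi_0=z_0\psi_0+O(\varepsilon),\qquad P(t)\psi_0=(y_0+\eta z_0^3)\psi_0+O\big(\varepsilon(1+\eta)\big). \tag{18}$$

The correction $\eta$ itself is not required to be small.

### E. Solution II: Dephasing and Revival

Now we assume $\lambda\le1$, allow any $t\ge0$, and take $R=\rho$. This is admissible because $\rho^2\le3N$. By Eqs. (5) and (6), the operator $A=z+iy/\rho$ satisfies exactly

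$$\dot A=-i\omega A+2i\lambda\omega\left(\{z,\ell\}-\sigma z^3\right),\qquad z=\tfrac12(A+A^\dagger). \tag{19}$$

We treat this equation by averaging [16], with an operator-valued frequency as in Refs. [8,17]. From $\dot A=i\Gamma[\ell,A]$, and from Eqs. (2) and (3) with $\sigma\rho^2/J=4\lambda$, we obtain the ordering rules

$$\begin{aligned}A\ell&=(\ell+\rho^{-1})A+\lambda\mathcal P,\\ \sigma AA^\dagger&=\sigma(2\ell+\rho^{-2}+\rho^{-1})+\lambda\mathcal P,\\ \sigma A^\dagger A&=\sigma(2\ell+\rho^{-2}-\rho^{-1})+\lambda\mathcal P.\end{aligned} \tag{20}$$

We define the charge of a monomial in $A$, $A^\dagger$, $\ell$ as the number of factors $A$ minus the number of factors $A^\dagger$. The part of $\{z,\ell\}-\sigma z^3$ with charge one is

$$\frac12\{A,\ell\}-\frac\sigma8\left(A^\dagger A^2+AA^\dagger A+A^2A^\dagger\right)=\left[\ell+\frac1{2\rho}-\frac{3\sigma}8\left(2\ell+\frac1\rho+\frac1{\rho^2}\right)\right]A+\lambda\mathcal P .$$

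Inserting this into $\dot AA+A\dot A$ and moving $\ell$ to the left gives

$$\frac{d}{dt}A^2=-i\nu A^2+\lambda\omega\sum_{j=-2,0,4}M_j+\lambda^2\omega\,\mathcal P. \tag{21}$$

Here $M_j$ is of type $\mathcal P$ and collects the monomials of charge $j$, while

$$\nu=2\omega-\gamma(\rho\ell+1)+\frac{3\kappa\sigma}{2\rho},\qquad\gamma=\kappa(4-3\sigma)=\kappa\left(1+\frac3{\rho^2}\right). \tag{22}$$

Equation (19) implies $\dot M_j=-ij\omega M_j+\lambda\omega\mathcal P$, and we have $\nu=2\omega+\lambda\omega\mathcal P$. Hence the operator $G=A^2-i\lambda\sum_jM_j/(j-2)$ obeys $\dot G=-i\nu G+\lambda^2\omega\mathcal P$. As $\nu$ is Hermitian and conserved, the derivative of $e^{i\nu t}G(t)\psi_0$ is $O(\lambda^2\omega)$. Integration yields

$$A^2(t)\psi_0=e^{-i\nu t}A^2(0)\psi_0+O(\delta),\qquad\delta\equiv\lambda(1+\kappa\rho t). \tag{23}$$

## III. Spin Squeezing

We first evaluate Solution I. By Eq. (9), each transverse spin component has the form $\alpha Q+\beta P$ with real $\alpha$ and $\beta$. In the state $\psi_0$ the operator $z_0$ is binomially distributed, with

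$$\langle z_0^2\rangle=\frac12,\qquad\langle z_0^4\rangle=\frac34-\frac1{2N},\qquad\langle z_0^6\rangle=\frac{15}8-\frac{15}{4N}+\frac2{N^2}.$$

Using $y_0\psi_0=iz_0\psi_0$, we find

$$2\big\|[\alpha z_0+\beta(y_0+\eta z_0^3)]\psi_0\big\|^2=\Big[\alpha+\Big(\tfrac32-\tfrac1N\Big)\eta\beta\Big]^2+\beta^2+\tfrac32\Big(1-\tfrac1N\Big)\Big(1-\tfrac2N\Big)\eta^2\beta^2. \tag{24}$$

Dropping the terms in $1/N$ changes the square root of this expression by $O(|\beta|\eta/N)$, which is $O(\varepsilon|\beta|)$ by Eqs. (13) and (17). What remains is

$$V=\left(\alpha+\tfrac32\eta\beta\right)^2+\left(1+\tfrac32\eta^2\right)\beta^2\gtrsim\big[|\alpha|+(1+\eta)|\beta|\big]^2. \tag{25}$$

The remainders in Eq. (18) thus contribute $O(\varepsilon\sqrt V)$ to the norm. In every direction, including the most strongly squeezed one, we obtain

$$2\langle(\alpha Q+\beta P)^2\rangle=V\,[1+O(\varepsilon)]. \tag{26}$$

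Transforming the quadratic form $V$ back with Eq. (9) and minimizing over the direction gives our first result. **For all $N$, all $\Omega\ge0$, and all $t$ with $\varepsilon\le1$,**

$$\boxed{\;\xi^2=\frac{\mathcal T-\sqrt{\mathcal T^2-4\mathcal D}}{2}\,\big[1+O(\varepsilon)\big],\;} \tag{27}$$

where the determinant and the trace of the transformed form are

$$\mathcal D=1+\tfrac32\eta^2,\qquad\mathcal T=2+g^2s^2-3\eta gsc+\tfrac{15}4\eta^2(c^2+\Omega^2s^2). \tag{28}$$

Setting $\eta=0$ returns the frozen spin approximation.

For Solution II we put $S=\langle z^2+y^2/\rho^2\rangle$ and $B=\langle A^2\rangle$, so that exactly

$$\Sigma=\begin{pmatrix}S+\operatorname{Re}B&\rho\operatorname{Im}B\\ \rho\operatorname{Im}B&\rho^2(S-\operatorname{Re}B)\end{pmatrix}. \tag{29}$$

Equations (3) and (6) give $S=2\langle\ell\rangle+\rho^{-2}-\langle n^2\rangle/(J\rho^2)$ with $\langle\ell\rangle=\sigma/4$. Energy conservation also gives $n(t)\psi_0=\frac12\sigma\rho^2[z_0^2-z^2(t)]\psi_0=O(\sigma\rho^2)$. Therefore

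$$S=\tfrac12\left(1+\rho^{-2}\right)+O(\lambda). \tag{30}$$

The expectation value of Eq. (23) is computed in Appendix B, which leads to our second result. **For all $N$, all $\Omega\ge\kappa$, and all $t\ge0$,**

$$\boxed{\;B=\frac\sigma2\,e^{-2i(\omega+\kappa/\rho)t}\left[\cos\gamma t-\frac i2\left(\rho+\frac1\rho\right)\sin\gamma t\right]^{-3/2}+O(\delta),\;} \tag{31}$$

where the branch is followed continuously from the value $1$ at $t=0$. The squeezing parameter is the smaller eigenvalue of Eq. (29), and Eq. (7) gives $\langle\hat J_x\rangle=-J+\lambda J(1-S-\operatorname{Re}B)$.

To obtain the relative error, we use the covariance matrix of $(z,y/\rho)$, normalized as in Eq. (8). Its smaller eigenvalue is $S-|B|$. The square bracket $\zeta$ in Eq. (31) satisfies $|\zeta|^2=1+\frac14(\rho-1/\rho)^2\sin^2\gamma t$, so the explicit part of $S-|B|$ is

$$\frac1{\rho^2}+\frac\sigma2\left(1-|\zeta|^{-3/2}\right)\gtrsim\mu\equiv\min\left(1,\ \rho^{-2}+\rho^2\sin^2\gamma t\right). \tag{32}$$

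Hence Eqs. (29)–(31) give every transverse variance, and thus $\xi^2$, with relative error $O(\delta/\mu)$.

The two results overlap. For $\gamma t\le\pi/2$ we have $\mu\gtrsim\min(1,\kappa^2\rho^2t^2)$. Using Eq. (27) for $\kappa\rho t\le\lambda^{1/3}$ and Eq. (31) afterwards, we know $\xi^2$ on this whole interval with relative error $O(\lambda^{1/3}+\lambda\kappa\rho t)$, uniformly in $N$.

We also need two lower bounds that hold at all times for $\lambda\le1$:

$$\xi^2\ge S-|B|,\qquad\xi^2\ge\frac{\det\Sigma}{\operatorname{tr}\Sigma}\ge\frac{(1-\lambda)^2}{2+2N\lambda}. \tag{33}$$

The first follows from Eq. (29) and $\rho\ge1$. For the second, Eq. (7) gives $\langle n\rangle\le\lambda J$. The uncertainty relation for Eq. (2) then bounds the determinant, and Eq. (3) bounds the trace.

## IV. Optimal Squeezing and Results

We now minimize the exact $\xi^2$ for large $N$ over the region

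$$\Omega\ge0,\qquad0\le\kappa t\le w_0\,N^{-1/2}\,(1+\Omega/\kappa)^{3/2}, \tag{34}$$

where $w_0>0$ is a sufficiently small absolute constant. This window exceeds the optimal time found below by at least a factor of order $N^{1/6}$, and by a factor of order $N^{2/3}$ at the optimal field. It suffices to examine points with $\xi^2\le N^{-2/3}$.

First we exclude late times. Fix $\varepsilon_0\le1$ such that the relative error in Eq. (27) is at most $1/2$ for $\varepsilon\le\varepsilon_0$, and suppose $\varepsilon>\varepsilon_0$. Let $K\ge4$ be a constant. For $\Omega\le K\kappa$ and small $w_0$ we would have $\varepsilon\le\kappa t+2N\kappa^2t^2\le\varepsilon_0$, so necessarily $\lambda<1/K$.

The second bound in Eq. (33) then forces $\lambda\gtrsim N^{-1/3}$, and thus $\rho\lesssim\sqrt{N\lambda}$. Now Eq. (34) yields $\kappa t\lesssim w_0$ and $\delta\lesssim1/K+w_0$. In particular $\gamma t\le\pi/2$, and $\kappa\rho t\ge\varepsilon>\varepsilon_0$ gives $\mu\gtrsim\varepsilon_0^2$. Choosing first $K$ large and then $w_0$ small, we obtain $\xi^2\gtrsim\varepsilon_0^2$ from Eq. (32) and the first bound in Eq. (33). This contradicts $\xi^2\le N^{-2/3}$ for large $N$.

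Hence $\varepsilon\le\varepsilon_0$, and Eq. (27) applies. By Eq. (17) we have $\mathcal T\lesssim R^2$ and $\mathcal D\gtrsim(1+\varepsilon R)^2$, so

$$N^{-2/3}\ge\xi^2\ge\frac{\mathcal D}{2\mathcal T}\gtrsim\left(\frac1R+\varepsilon\right)^2. \tag{35}$$

It follows that $\varepsilon\lesssim N^{-1/3}$ and $\rho\ge R\gtrsim N^{1/3}$, whence $\Gamma=g[1+O(N^{-2/3})]$. Equations (13) and (17) give $R\lesssim N^{1/3}$ and $\eta=O(1)$. With $x=g|s|$ we thus have $\mathcal T=x^2+O(1+x)$, and Eq. (35) requires $x\gtrsim N^{1/3}$. Finally, we write Eq. (16) as

$$\eta=\frac23\kappa\Gamma^2|s|^3F(\omega t),\qquad F(\varphi)=\frac3{|\sin\varphi|^3}\int_0^\varphi\sin^2u\cos^2u\,du, \tag{36}$$

with $F(0)=1$. Equation (27) then reduces to

$$\xi^2=\left[\frac1{x^2}+\frac{F(\omega t)^2\,x^4}{6N^2}\right]\left[1+O(N^{-1/3})\right]. \tag{37}$$

At fixed $\omega t$, the first bracket is smallest for $x^6=3N^2/F^2$, where it equals

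$$\frac12\left[\frac{3F(\omega t)}N\right]^{2/3}. \tag{38}$$

For $\Omega=0$ we have $F=1$ and recover the Kitagawa–Ueda limit [4]. The identity $(\sin^3u\cos u)'=3\sin^2u\cos^2u-\sin^4u$ gives

$$F'(\varphi)=-\frac{3\cos\varphi}{\sin^4\varphi}\int_0^\varphi\sin^4u\,du<0\qquad\text{for }0<\varphi<\frac\pi2. \tag{39}$$

For $\varphi>\pi/2$, Eq. (36) directly shows $F(\varphi)>F(\pi/2)=3\pi/16$. The unique minimum therefore lies at $\omega t=\pi/2$, where $x^2\simeq g/\Omega$. This point belongs to the region (34) and has $\varepsilon=O(N^{-1/3})$, so Eq. (27) shows that the value (38) is attained. **The minimum over the region (34) and its location are thus**

$$\boxed{\begin{aligned}\xi^2_{\rm opt}&=\frac12\left(\frac{9\pi}{16N}\right)^{2/3}\left[1+O(N^{-1/3})\right]\approx0.731\,N^{-2/3},\\ \Omega_{\rm opt}/\kappa&\simeq\left(\frac{3\pi^2N}{32}\right)^{1/3}\approx0.974\,N^{1/3},\\ \kappa t_{\rm opt}&\simeq\left(\frac{\pi^4}{48}\right)^{1/6}N^{-2/3}\approx1.125\,N^{-2/3},\end{aligned}} \tag{40}$$

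where $\simeq$ means that the ratio tends to one. The field lowers the one-axis twisting limit by the factor $(3\pi/16)^{2/3}\approx0.70$ and leaves the exponent $2/3$ unchanged. The Wineland parameter $\xi^2J^2/\langle\hat J_x\rangle^2\ge\xi^2$ [2] has the same optimum, because $\langle n\rangle/J\le\lambda=O(N^{-1/3})$ there.

Equation (40) proves the power law conjectured in Refs. [13,14] and fixes its prefactor. For $N=1000$ it gives $\Omega=9.7\kappa$, $\xi=0.085$, and $\kappa t=0.011$. The published numerical values are $\Omega\approx10\kappa$ with $\xi\approx0.09$ in Ref. [5], and $\Omega\approx10.8\kappa$ with $\kappa t=0.011$ in Ref. [13].

At the optimal field we have $\frac32\eta^2\to\frac12(2k-1)^2$ at the times $\omega t=(2k-1)\pi/2$. Thus

$$\rho^2\xi^2\longrightarrow1+\tfrac12(2k-1)^2=\tfrac32,\ \tfrac{11}2,\ \tfrac{27}2,\ \dots\qquad(N\to\infty), \tag{41}$$

whereas the Gaussian theories [5–7] give $1$ at each of these times. No expression that repeats with the oscillation period can reproduce this sequence, which includes Eq. (41) of Ref. [8]. Its relative error therefore cannot vanish for large $N$ over these periods, while that of Eq. (27) is $O(N^{-1/3})$.

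At later times, as long as $\delta$ is small compared with the amplitude, Eq. (31) shows that the oscillations of the variances decay like $t^{-3/2}$ for $1/\rho\ll\kappa t\ll1$ and revive at multiples of $\pi/\gamma$. For $N\to\infty$ at fixed $\kappa N/\Omega$, the relative error of $\xi^2$ is $O((1+\kappa t)/N)$. The formula is then asymptotically exact through $o(N)$ revivals, while the frozen spin approximation already fails during the first collapse.

For few particles the amplitude $\sigma$ is itself of order $\lambda$. It is then useful to replace $N$ by $N-1$ in $\rho$, and hence in $\sigma$ and $\gamma$, while keeping $\omega$. This changes Eqs. (30) and (31) only by $O(\delta)$. At fixed $N$ and $\kappa t$, their explicit parts then give $\xi^2=1-2\lambda(N-1)|\sin[(\Omega+\kappa(N-2))t]|$ up to terms of order $\lambda^2$. For $N=2$ this agrees to the same order with the exact two-level solution $\xi^2=1-2p\sqrt{1-p^2}$, where $p=\kappa|\sin\varpi t|/\varpi$ and $\varpi^2=\Omega^2+\kappa^2$. The frozen spin approximation overestimates this modulation by a factor of two.

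## V. Conclusions

Uniform moment bounds turn the Heisenberg operator approach into a controlled approximation. It yields the squeezing parameter through its optimum for every field $\Omega\ge0$, the collapse and revivals for $\Omega\gg\kappa$, and the asymptotically exact optimal field, time, and squeezing.

We have not computed numerical values for the constants in the error bounds. The dynamics for $\Omega\lesssim\kappa$ beyond the phase diffusion time $1/(\kappa\sqrt N)$ is not covered, and we make no optimality claim outside the region (34). The limit (40) concerns constant fields, as pulsed protocols are known to surpass the exponent $2/3$ [18,19].

## Appendix A

Here we prove Eq. (11), working in the Schrödinger picture. Constants may depend on the integers $j$, $k$, and $m$. In the eigenbasis of $n$, the operators $y$ and $z$ change $n$ by one and have matrix elements $O(\sqrt{n+1})$. Hence the vectors $\phi_j(t)=\ell^je^{-iHt}\psi_0$ satisfy $\|\phi_j(t)\|=\|\ell^j\psi_0\|=O(1)$.

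Let $X$ be either $X_z=\sqrt{1+z^2}$ or $X_n=\sqrt{1+n}$, with eigenvalues $x_i\ge1$.

- In the $\hat J_z$ basis, $\ell$ couples only neighbors, with $|\ell_{ii'}|\le J$. The corresponding eigenvalues of $X_z$ differ by at most $J^{-1/2}$.
- In the $n$ basis, $\ell$ couples only $n$ and $n+2$, with $|\ell_{ii'}|\le n+1$. The corresponding eigenvalues of $X_n$ differ by at most $(n+1)^{-1/2}$.

In both cases $[X^k,[X^k,\ell]]$ has at most two entries per row, of size $(x_i^k-x_{i'}^k)^2|\ell_{ii'}|\lesssim x_i^kx_{i'}^k$. The standard localization identity [20]

$$X^k\ell X^k=\tfrac12\{X^{2k},\ell\}-\tfrac12[X^k,[X^k,\ell]]$$

therefore yields

$$\langle X^k\phi_j,(1+\ell)X^k\phi_j\rangle\lesssim\|X^k\phi_j\|^2+\|X^k\phi_{j+1}\|^2. \tag{A1}$$

Equation (3) implies $z^2\le\sigma z^2+(2n+1)/\rho^2\le2\ell+1$, so $X_z^2\le2(1+\ell)$. Equation (6) gives $X_n^2\le\rho^2(1+\ell)$. Induction over $k$ with Eq. (A1), for all $j$ simultaneously, now shows at all times that

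$$\|X_z^k\phi_j\|\lesssim1,\qquad\|X_n^k\phi_j\|\lesssim\rho^k. \tag{A2}$$

We next show by induction that

$$\|X_n^k\phi_j(t)\|\lesssim(1+gt)^k. \tag{A3}$$

This holds for $k=0$. Assume it for some $k$ and all $j$. Then Eq. (A1) gives $\|zX_n^k\phi_j\|\lesssim(1+gt)^k$. The commutator $[z,X_n^m]$ is tridiagonal with entries $O(x_i^{m-1})$, so also $\|X_n^kz\phi_j\|\lesssim(1+gt)^k$. Since $H=\frac g2z^2+\Omega(n-J)$, we find

$$\left|\frac d{dt}\|X_n^{k+1}\phi_j\|^2\right|\le g\left|\langle z\phi_j,[z,X_n^{2k+2}]\phi_j\rangle\right|\lesssim g\,\|X_n^kz\phi_j\|\,\|X_n^{k+1}\phi_j\|.$$

The initial value is $O(1)$, and integration gives Eq. (A3) for $k+1$.

Thus all moments of $z$ and of $X_n/R$ are bounded up to time $t$. By Eq. (2) and $1\le R^2\le4N$, the commutators among $z$, $y/R$, and $n/R^2$ are linear combinations of these operators and the identity, with bounded coefficients. We may therefore reorder $\mathcal P^\dagger\mathcal P$ into a bounded combination of terms $z^j(y/R)^k(n/R^2)^m$. Each has an expectation value of modulus

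$$\lesssim\|z^j\phi_0\|\,\|(X_n/R)^{k+2m}\phi_0\|\lesssim1,$$

which proves Eq. (11).

## Appendix B

Here we derive Eq. (31). According to Eqs. (22) and (23), we need $\langle e^{-iu\ell}\psi_0,A^2(0)\psi_0\rangle$ at $u=\gamma\rho t$.

We embed the spin in a Fock space [21] by setting $n=a^\dagger a$, $\psi_0=|0\rangle$, and $y+iz=\sqrt2\,a^\dagger f(n)$. Here $f(n)=\sqrt{1-n/N}$ for $n\le N$ and $f(n)=0$ otherwise. A subscript $\mathrm b$ marks operators with $f$ replaced by $1$, and $\Pi$ projects onto $n\le N$. On this subspace,

$$z^2=n+\frac12-\frac{n^2}N-\frac12\left[a^{\dagger2}f(n)f(n+1)+f(n)f(n+1)a^2\right].$$

For $0\le n\le N$ we have $f(n)f(n+1)=1-(n+\frac12)/N-r(n)$ with $|r(n)|\le1/(2N)$, and we put $r(n)=0$ for $n>N$. Using $z_{\rm b}^2=n+\frac12-\frac12(a^{\dagger2}+a^2)$, we obtain the identity

$$z^2\Pi-\Pi z_{\rm b}^2=\Pi\left[-\frac{\{n-\frac12,z_{\rm b}^2\}+\frac12}{2N}+\frac{a^{\dagger2}r(n)+r(n)a^2}2\right]. \tag{B1}$$

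The quadratic operator $\ell_{\rm b}=\frac12(z_{\rm b}^2+y_{\rm b}^2/\rho^2-\rho^{-2})$ generates rotations of the pair $(z_{\rm b},y_{\rm b}/\rho)$. Any fixed product of these two operators is therefore $O(1)$ on $\chi(u)=e^{-iu\ell_{\rm b}}|0\rangle$, uniformly in $u$. With $2n+1=y_{\rm b}^2+z_{\rm b}^2$, Eq. (B1) gives

$$(\ell\Pi-\Pi\ell_{\rm b})\chi(u)=O(\sigma\rho^2/N)=O(\lambda).$$

Integrating the derivative of $e^{iu\ell}\Pi\chi(u)$ yields

$$e^{-iu\ell}\psi_0=\Pi\chi(u)+O(\lambda u),\qquad\lambda u\le4\delta. \tag{B2}$$

Furthermore, $A^2(0)\psi_0$ differs from $A_{\rm b}^2|0\rangle$ by a vector of norm $(1-1/\rho)^2[1-f(1)]/\sqrt2\le\sigma/N\le2\lambda$. Up to $O(\delta)$ we may thus replace $\ell$ and $A$ by their bosonic counterparts.

What remains is the standard Kerr evolution of a squeezed vacuum. The operator $d=\sqrt{\rho/2}\,A_{\rm b}$ obeys $[d,d^\dagger]=1$ and $\rho\ell_{\rm b}=d^\dagger d+\frac12-\frac1{2\rho}$, so Eq. (22) becomes

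$$\nu_{\rm b}=2(\omega+\kappa/\rho)-\gamma\left(d^\dagger d+\tfrac32\right). \tag{B3}$$

We also have $d|0\rangle=\tau d^\dagger|0\rangle$ with $\tau=(\rho-1)/(\rho+1)$. Hence the state $|0\rangle$ contains $2m$ quanta of the mode $d$ with probability $p_m=\sqrt{1-\tau^2}\binom{2m}m(\tau/2)^{2m}$, and

$$\langle0|e^{i\gamma t\,d^\dagger d}d^2|0\rangle=\tau\sum_{m\ge0}(2m+1)p_me^{2im\gamma t}=\frac{\tau\sqrt{1-\tau^2}}{(1-\tau^2e^{2i\gamma t})^{3/2}}. \tag{B4}$$

We multiply by $(2/\rho)\,e^{-2i(\omega+\kappa/\rho)t+3i\gamma t/2}$ and use

$$\frac2\rho\,\frac\tau{1-\tau^2}=\frac\sigma2,\qquad\frac{1+\tau^2}{1-\tau^2}=\frac12\left(\rho+\frac1\rho\right),$$

which gives Eq. (31).
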